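\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{observ}{Observation}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{question}{Question}[section]

\newcommand{\R}{\mathbb{R}}

\title{A short proof that the plane with an interval\\ of forbidden distances needs 7 colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
V.~Voronov proved a conjecture of G.~Exoo: for every norm on the plane and every $\varepsilon>0$, a coloring with no monochromatic pair at a distance in $[1-\varepsilon,1+\varepsilon]$ uses at least 7 colors. We give a short self-contained proof of this theorem and of its local form, which concerns six closed sets covering a disc of radius~3. The proof needs no discretization, no recoloring and no enumeration of trichromatic points. Its main step is a comparison of two winding numbers.
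\end{abstract}

\section{Introduction}

Fix a norm $\|\cdot\|$ on $\R^2$ with unit disc $U$, and a set $\mathcal D$ of positive numbers. The chromatic number $\chi_{\mathcal D}(\R^2;U)$ is the least number of colors in a coloring of the plane such that $x$ and $y$ get different colors whenever $\|x-y\|\in\mathcal D$. For the Euclidean norm we omit $U$. The case $\mathcal D=\{1\}$ is the Hadwiger--Nelson problem, whose history is told in~\cite{Soifer}. After the lower bound 5 of A.~de~Grey~\cite{deGrey}, the recent preprint~\cite{OpenAI} gives
\[
6\le\chi_{\{1\}}(\R^2)\le 7.
\]

More is known when $\mathcal D$ is an interval. The bound
\[
\chi_{[1-\varepsilon,1+\varepsilon]}(\R^2)\ge 6,\qquad \varepsilon>0,
\]
follows from the work of D.~Woodall and S.~Townsend on maps~\cite{Woodall,Townsend}, and a direct proof was given by J.~Currie and R.~Eggleton~\cite{CE}; see~\cite{CJW} for an account. The usual hexagonal coloring shows that 7 colors suffice for small $\varepsilon$. G.~Exoo~\cite{Exoo} conjectured that they are also necessary, and V.~Voronov proved this for all norms.

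\begin{theorem}[{\cite[Theorem~1.1]{V}}]\label{thm_main}
Let $U$ be the unit disc of any norm on $\R^2$, and let $\varepsilon>0$. Then
\[
\chi_{[1-\varepsilon,1+\varepsilon]}(\R^2;U)\ge 7.
\]
\end{theorem}

We prove this in the following stronger form, also due to Voronov.

\begin{theorem}[{\cite[Theorem~1.3]{V}}]\label{thm_cover}
In any normed plane, if six closed sets cover a disc of radius~3, then one of them contains two points at distance~1.
\end{theorem}

The proof in~\cite{V} passes to a fine hexagonal tiling and modifies the coloring three times: to make the regions simply connected, to make the colors on a unit circle alternate cyclically, and to remove boundaries that join two points of that circle. It then counts the types of trichromatic points in a unit disc and finds two of the same type at a distance between 1 and 2. The unit circles around them form a \emph{bicycle}, which cannot be colored in 3 colors. G.~Sokolov and Voronov~\cite{SV} extended this method to polygonal colorings. We know of no other proof of Theorem~\ref{thm_main}.

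We keep the bicycle and reach it by a different route. The color classes are enlarged to open sets, so that neighboring colors overlap. Suppose that a path whose points have both colors 1 and 2 leads from color 3 to color 4. Slide the center of a unit circle along this path. A winding number changes on the way, and this yields two points of colors $3,4,5$ more than 1 apart. Their unit circles are both attached to the path, which gives a forbidden bicycle. On the other hand, such a path must exist for some four colors, because a disc is two-dimensional.

The sliding argument (Lemma~\ref{lem_path}) is the new part. Multicolors, the index of a 3-colored arc and the motion along the bicycle come from~\cite{V}. Sections~\ref{sec_circle} and~\ref{sec_bike} are a continuous version of those ideas; a real-valued index already appears in~\cite{SV}. Lemma~\ref{lem_width} is a classical fact about the Alexandrov width. Continuous color weights and a covering obstruction are also used, for five colors, in~\cite{OpenAI}.

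Only two topological results are used without proof. One is the invariance of the winding number under homotopy of loops in $\mathbb C\setminus\{0\}$. The other is Brouwer's theorem that a continuous map of a closed disc to itself has a fixed point.

\section{Preliminaries}

As in~\cite{V}, we write
\[
T_1(x)=\{y:\|y-x\|=1\},\qquad U_r(x)=\{y:\|y-x\|\le r\}.
\]
A norm is \emph{strictly convex} if its unit circle contains no segment.

\begin{lemma}\label{lem_open}
If Theorem~\ref{thm_cover} is false, then for some strictly convex norm the disc $U_3(0)$ is covered by open sets $A_1,\dots,A_6\subset\R^2$, none of which contains two points at distance~1.
\end{lemma}

\begin{proof}
Take a counterexample and intersect the six closed sets with the disc, which we center at $0$. The sets are now compact, so for some $\eta>0$ the distances within each of them avoid $[1-3\eta,1+3\eta]$. The distances within their open $\eta$-neighborhoods $A_i$ then avoid $[1-\eta,1+\eta]$. Let $|\cdot|$ be a Euclidean norm with $|x|\le\|x\|$ for all $x$. The norm $\|x\|'=\|x\|+\eta|x|$ is strictly convex, its disc of radius 3 lies in the old one, and $\|x\|'=1$ implies $1-\eta\le\|x\|\le1$.
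\end{proof}

From now on we fix such a norm and such sets $A_i$, and look for a contradiction. A point \emph{has color $i$} if it belongs to $A_i$. Its \emph{multicolor} $C(x)$ is the set of all its colors. Thus every point of $U_3(0)$ has a color, and points at distance 1 have no color in common. The function
\[
f_i(x)=\operatorname{dist}(x,\R^2\setminus A_i)
\]
is continuous, and is positive exactly on $A_i$.

\begin{observ}\label{obs_side}
If every point of a connected set $P$ shares a color with $x$, then $P$ misses $T_1(x)$. Hence $P$ lies entirely inside or entirely outside this circle.
\end{observ}

We also need two standard facts on strictly convex norms~\cite[Propositions~14, 33, 34]{MSW}. Their proofs are included for completeness.

\begin{lemma}\label{lem_circles}
Let $0<\|x\|\le2$. Each closed half-plane bounded by the line through $0$ and $x$ contains exactly one point of $T_1(0)\cap T_1(x)$. This point depends continuously on $x$, and equals $x/2$ if $\|x\|=2$.
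\end{lemma}

\begin{proof}
A point $a$ lies on both circles if and only if $[a-x,a]$ is a chord of $T_1(0)$. Move a line parallel to $x$ from the origin to either side, until it supports the unit disc. By symmetry and strict convexity, the chord it cuts decreases in length strictly and continuously from 2 to 0. So the length equals $\|x\|$ exactly once. Continuity follows from uniqueness and the compactness of $T_1(0)$.
\end{proof}

For $s\in\R$, let $e(s)$ be the point of $T_1(0)$ with polar angle $s$. By Lemma~\ref{lem_circles}, for $0<r\le2$ we have
\[
T_1(0)\cap T_1(re(s))=\{e(s_-),e(s_+)\},\qquad s-\pi<s_-\le s\le s_+<s+\pi,
\]
where the functions $s_\pm=s_\pm(r,s)$ are continuous and $s_\pm(2,s)=s$. Put $\psi(s)=s_+(1,s)$. This is a counterclockwise step of length 1 along the circle, and its inverse is $\psi^{-1}(s)=s_-(1,s)$.

If $a=e(s)$ and $b=e(\psi(s))$, then the unit vectors $a,\ b,\ b-a,\ -a,\ -b,\ a-b$ go once around the origin counterclockwise and form a hexagon with unit sides. Therefore
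\begin{equation}\label{eq_hex}
\psi^6(s)=s+2\pi.
\end{equation}

\section{Colorings of the circle}\label{sec_circle}

Let $\omega\in\mathbb C$ be a primitive cube root of unity. For three distinct colors $j,k,l$ define
\[
Z=Z_{jkl}=A_j\cup A_k\cup A_l,\qquad F=F_{jkl}=f_j+\omega f_k+\omega^2f_l .
\]

\begin{observ}\label{obs_obtuse}
If $x,y\in Z$ and $\|x-y\|=1$, then $F(x)$ and $F(y)$ are nonzero and the angle between them exceeds $\pi/2$.
\end{observ}

\begin{proof}
We have $f_i(x)f_i(y)=0$ for every $i$, and distinct cube roots of unity have scalar product $-1/2$. So the scalar product of $F(x)$ and $F(y)$ equals
\[
-\tfrac12\,\bigl(f_j(x)+f_k(x)+f_l(x)\bigr)\bigl(f_j(y)+f_k(y)+f_l(y)\bigr)<0.\qedhere
\]
\end{proof}

In particular, if $T_1(v)\subset Z$, then $F$ has no zeros on $T_1(v)$. So there is a continuous branch $\alpha\colon\R\to\R$ of $\arg F(v+e(s))$.

\begin{prop}\label{prop_turn}
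If $T_1(v)\subset Z$, then $|\alpha(\psi^n(s))-\alpha(s)|>n\pi/2$ for all $s\in\R$ and $n\ge1$.
\end{prop}

\begin{proof}
By Observation~\ref{obs_obtuse}, the continuous function $\alpha(\psi(s))-\alpha(s)$ takes no value in $[-\pi/2,\pi/2]$. So it is always greater than $\pi/2$ or always less than $-\pi/2$. Add up $n$ consecutive steps.
\end{proof}

\section{Colorings of the bicycle}\label{sec_bike}

The next lemma is a variant of~\cite[Theorem~1.2]{V} in which the two wheels need not intersect.

\begin{lemma}\label{lem_bike}
If $T_1(w)$ and $T_1(w')$ lie in the same connected component of $Z=Z_{jkl}$, then $\|w-w'\|<1$.
\end{lemma}

\begin{proof}
Otherwise $T_1(w')$ contains a point at distance at least 2 from $w$. Since $Z$ is open, a path in $Z$ joins $T_1(w)$ to this point. A suitable part of the path has the form
\[
x(t)=w+r(t)e(s(t)),\qquad r(0)=1,\quad r(1)=2,\quad 1\le r(t)\le2,
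\]
with $r$ and $s$ continuous on $[0,1]$. Write $s_\pm(t)=s_\pm(r(t),s(t))$. The points $y_\pm(t)=w+e(s_\pm(t))$ lie on $T_1(w)$ at distance 1 from $x(t)$. Let $\alpha$ be a branch of the argument for the circle $T_1(w)$, and put
\[
h(t)=\alpha(s_+(t))-\alpha(s_-(t)).
\]
Since $s_+(0)=\psi^2(s_-(0))$, Proposition~\ref{prop_turn} gives $|h(0)|>\pi$. Also $h(1)=0$. Hence $|h(t)|=\pi$ for some $t$, and then $F(y_+(t))$ and $F(y_-(t))$ point in opposite directions. They cannot both make an angle greater than $\pi/2$ with $F(x(t))$. This contradicts Observation~\ref{obs_obtuse}.
\end{proof}

\section{Proof of the main result}

The following lemma holds, by symmetry, for any four distinct colors in place of $1,2,3,4$.

\begin{lemma}\label{lem_path}
No path $\gamma\colon[0,1]\to A_1\cap A_2\cap U_1(0)$, constant or not, joins a point $v=\gamma(0)$ of color~3 to a point $u=\gamma(1)$ of color~4.
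\end{lemma}

\begin{proof}
Suppose that $\gamma$ is such a path, and let
\[
\Omega=\bigcup_{0\le t\le1}T_1(\gamma(t))\subset U_2(0).
\]
Only the colors $3,4,5,6$ occur in $\Omega$. Moreover, $T_1(v)\subset Z_{456}$, and color 4 does not occur on $T_1(u)$.

No point $w\in\Omega$ has all of the colors $4,5,6$. Indeed, $\gamma$ stays inside $T_1(v)$ by Observation~\ref{obs_side}, so $\|w-v\|<2$. Thus some point of $T_1(v)\subset Z_{456}$ is at distance 1 from $w$, and its colors are missing at $w$.

\begin{claim}\label{claim_far}
For every $p\in T_1(v)$ of color 5 there is a point $q\in T_1(v)$ of color 5 such that $\|p-q\|>1$ and the component of $A_5$ containing $q$ contains a point $w\in\Omega$ of colors $3,4,5$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $p=v+e(s)$. By~\eqref{eq_hex}, the circle $T_1(p)$ divides $T_1(v)$ into an inner arc $J$ of two steps and an outer arc $I$ of four steps:
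\[
J=\{v+e(\theta):\psi^{-1}(s)\le \theta\le\psi(s)\},\qquad
I=\{v+e(\theta):\psi(s)\le \theta\le\psi^5(s)\}.
\]
Let $E$ be the union of the components of $A_5$ that meet $I$. By Observation~\ref{obs_side}, $E$ lies outside $T_1(p)$, so $E\cap J=\emptyset$. Put $g=f_5$ on $E$ and $g=0$ elsewhere. This function is continuous, because $f_5$ vanishes on the boundary of $E$. Consider
\[
H=f_4+\omega g+\omega^2\,(f_3+f_6+f_5-g).
\]
The three coefficients are nonnegative, and their sum is positive on $\Omega$.

Suppose that $H$ has no zero in $\Omega$. Then all the loops $\theta\mapsto H(\gamma(t)+e(\theta))$, $0\le\theta\le2\pi$, have the same winding number. We compare the last loop with the first.
\begin{itemize}
\item On $T_1(u)$ we have $f_4=0$, so $H$ stays in the angle of size $2\pi/3$ between $\omega$ and $\omega^2$. The winding number is zero.
\item On $I$ we have $f_3=0$ and $g=f_5$, so $H=F_{456}$. By Proposition~\ref{prop_turn} with $n=4$, the increment of $\arg H$ along $I$ exceeds $2\pi$ in absolute value. On $J$ we have $g=0$, so the increment along $J$ is at most $2\pi/3$ in absolute value. The winding number on $T_1(v)$ is therefore nonzero.
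\end{itemize}
This contradiction shows that $H(w)=0$ for some $w\in\Omega$. The three coefficients are equal at $w$, hence positive. The first two give $w\in A_4\cap E$. The third then equals $f_3(w)+f_6(w)$, so $w$ has color 3 or 6. As $w$ cannot have all of the colors $4,5,6$, it has color~3. Take for $q$ any point of $I$ in the component of $A_5$ containing $w$.
\end{proof}

The circle $T_1(v)$ has a point $p$ of color 5. Otherwise $F_{456}$ would stay in an angle of size $2\pi/3$ on it, contrary to Proposition~\ref{prop_turn}. Apply the claim to $p$ to get points $q,w$, and then to $q$ to get points $q',w'$. Since $\|q-q'\|>1$, two applications of Observation~\ref{obs_side} give first $\|q-w'\|>1$ and then $\|w-w'\|>1$.

The circles $T_1(w)$ and $T_1(w')$ lie in $U_3(0)$ and avoid the colors $3,4,5$, so they lie in $Z_{126}$. Since $w,w'\in\Omega$, both circles meet the path $\gamma$, which also lies in $Z_{126}$. This contradicts Lemma~\ref{lem_bike}.
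\end{proof}

It remains to show that such a path exists. We use the following classical statement; see~\cite[Section~6]{Karasev} for its history and~\cite[Appendix~A]{Tsukamoto} for a similar proof.

\begin{lemma}\label{lem_width}
Let $D=U_1(0)$ be covered by relatively open sets so that every point belongs to at most two of them. Then one of the sets is not contained in any open disc of radius~1.
\end{lemma}

\begin{proof}
Suppose not. Choose a finite subcover $K_1,\dots,K_m$ and points $v_i$ with $\|x-v_i\|<1$ for all $x\in K_i$. Let $\lambda_i$ be a partition of unity on $D$ subordinate to this subcover, and put $\varphi(x)=\sum_i\lambda_i(x)v_i$. Then $\|x-\varphi(x)\|<1$ on $D$, so by compactness $\|x-\varphi(x)\|\le1-\delta$ for some $\delta>0$. If $\|y\|\le\delta$, the map $x\mapsto y+x-\varphi(x)$ sends $D$ to itself, and its fixed point satisfies $\varphi(x)=y$. Thus $\varphi(D)\supset U_\delta(0)$. But $\varphi(D)$ lies in the union of the finitely many segments $[v_i,v_j]$.
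\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cover}]
Suppose that the theorem is false, and take the norm and the sets $A_i$ from Lemma~\ref{lem_open}. The disc $D=U_1(0)$ is covered by the relatively open sets
\[
B=\{x\in D:|C(x)|\ge2\},\qquad
M_i=\{x\in D: f_i(x)>f_j(x)\text{ for all }j\ne i\},\quad 1\le i\le6.
\]
The sets $M_i$ are pairwise disjoint. So the connected components of these seven sets form a relatively open cover of $D$ in which every point is covered at most twice. We show that each component $K$ contains a point $v$ that shares a color with every point of $K$. By Observation~\ref{obs_side}, $K$ then lies inside $T_1(v)$, and this contradicts Lemma~\ref{lem_width}.

If $K$ is a component of $M_i\subset A_i$, any $v\in K$ will do. Let $K$ be a component of $B$. Call the components of the sets $A_i\cap A_j\cap D$, $i\ne j$, \emph{bands}. They are relatively open and path-connected, and $K$ is a union of bands. If $K$ contains only one band, again any $v\in K$ will do.

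By Lemma~\ref{lem_path}, at most three colors occur on a band. If two different bands meet at a point $v$, they come from different pairs of colors, so $|C(v)|\ge3$. Hence the set of colors occurring on either of them is exactly $C(v)$. Since $K$ is connected, any two of its bands are linked by a chain of intersecting bands. So if $K$ contains more than one band, only three colors occur on $K$, and some point $v\in K$ has all three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Color the plane in six colors and apply Theorem~\ref{thm_cover} to the closures of the color classes. One closure contains two points at distance 1. The class itself then contains two points at a distance in $[1-\varepsilon,1+\varepsilon]$.
\end{proof}

\section{Conclusion}

The number of colors matters only in Lemma~\ref{lem_path}. The rest of the argument shows that, for any finite number of colors, some band in the unit disc carries at least four of them. The interval of forbidden distances is what allows us to make the color classes open, so the proof does not apply to $\chi_{\{1\}}(\R^2)$.

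The radius 3 is the sum of three unit steps: from the origin to the path $\gamma$, from $\gamma$ to the points $w,w'$, and from these points to their unit circles. We have not tried to reduce it.

\begin{question}
For the Euclidean norm, what is the infimum of the radii for which the statement of Theorem~\ref{thm_cover} holds?
\end{question}

\end{document}
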